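\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Values of Fuglede-Kadison determinants]{The Fuglede-Kadison determinants for lamplighter groups and the values of $L^2$-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fuglede-Kadison determinant, Mahler measure, entropy, $L^2$-torsion, lamplighter group, computable real number}
\subjclass[2020]{Primary: 57Q10, 37A35; Secondary: 03D78, 11R06, 20C07, 46L10}

\begin{document}

\begin{abstract}
We determine which real numbers are $L^2$-torsions of closed $L^2$-acyclic manifolds.
They are the differences of two upper limits of computable sequences of rationals, and all of them occur in each odd dimension from seven on.

The main step concerns the groups $F\wr\mathbb Z$ with $F$ finite and non-abelian.
The logarithmic Fuglede-Kadison determinants of integer matrices over such a group are exactly the non-negative reals that are computable from above.
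In particular, a principal algebraic action of a solvable group with solvable word problem can have non-computable entropy.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable group, and for a square matrix $A$ over $\mathbb C[G]$ let $\tau(A)$ be the sum of the coefficients of the identity in its diagonal entries.
This trace extends to matrices over the group von Neumann algebra $\mathcal N G$, and the logarithmic \textit{Fuglede-Kadison determinant} of $A$ is
$$ m_G(A):=\tfrac12\,\tau(\log A^*A)\in[-\infty,\infty). $$
It is $-\infty$ if $A$ has an $\ell^2$-kernel, and it does not change when $G$ is replaced by a larger group; see \cite[Chapter 3]{Lueck}.
We are interested in the set
$$ \mathscr M(G):=\{m_G(A)\;:\;A \text{ a square matrix over } \mathbb Z[G],\;\; m_G(A)>-\infty\}. $$

For $G=\mathbb Z^d$ these are the logarithmic Mahler measures of integer polynomials, which Lind, Schmidt and Ward \cite{LSW} identified as entropies.
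Following work of Deninger \cite{Den1} and others, Li and Thom \cite{LT} proved that for any amenable $G$, and any $n\times n$ matrix $A$ over $\mathbb Z[G]$ with no $\ell^2$-kernel,
\begin{equation}\label{entropy}
 h(X_A)=m_G(A),\qquad X_A:=\left(\mathbb Z[G]^n/\mathbb Z[G]^nA\right)^{\wedge},
\end{equation}
where $h$ is the entropy of the $G$-action. If there is a kernel the entropy is infinite \cite{CL}.
In particular $\mathscr M(G)\subseteq[0,\infty)$ for amenable $G$. When $n=1$ the action is called \textit{principal}.
Alternating sums of determinants give the $L^2$-torsion of a manifold.
Li and Thom \cite{LT} remark that little is known about the possible values of these invariants when $G$ is not commutative.

The corresponding question for $L^2$-Betti numbers goes back to Atiyah \cite{Atiyah}.
Austin \cite{Austin} found irrational values, and Grabowski \cite{Grab} and Pichot, Schick and \.Zuk \cite{PSZ} showed that every non-negative real occurs over some finitely generated group.
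Over an amenable group with solvable word problem, however, every $L^2$-Betti number is computable; see L\"oh and Uschold \cite{LU}, who also study the computability of $L^2$-torsion.
Determinants are less stable than Betti numbers. For instance, Kammeyer \cite{Kam} showed that they need not be approximated along finite quotients.
As far as we know, it was open whether a determinant over a group with solvable word problem can be non-computable.

We show that it can, and we find all the values. Write
\begin{align*}
\mathscr R_1&:=\{\textstyle\inf_j q_j\in\mathbb R\;:\;(q_j) \text{ a computable sequence of rationals}\},\\
\mathscr R_2&:=\{\textstyle\inf_j q_j\in\mathbb R\;:\;(q_j) \text{ rational, computable from the halting problem}\},
\end{align*}
and let $\mathscr R_i^+$ be the set of non-negative elements of $\mathscr R_i$.
Both classes are closed under addition and under multiplication by positive computable reals.
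The class $\mathscr R_1$ contains non-computable numbers. The class $\mathscr R_2$ consists of the finite upper limits of computable sequences of rationals, and it contains numbers that are not limits of such sequences \cite{ZW}.
We prove that
$$ \mathscr M(F\wr\mathbb Z)=\mathscr R_1^+ $$
for every finite non-abelian group $F$, and that the $L^2$-torsions of closed $L^2$-acyclic manifolds form the set $\mathscr R_2-\mathscr R_2$.
The first statement is an algebraic counterpart of the theorem of Hochman and Meyerovitch \cite{HM} that $\mathscr R_1^+$ is the set of entropies of $\mathbb Z^2$ shifts of finite type.

In Section~\ref{secWord} we record the restriction imposed by the word problem.
Section~\ref{secLamp} attaches a matrix to a Turing machine and states the results on determinants and entropy, which are proved in Section~\ref{secProofs}.
Section~\ref{secMan} treats closed manifolds.

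\section{The word problem}\label{secWord}

The following observation is the easy half of each of our characterizations. It rests on a standard expansion, see \cite[\S3.7]{Lueck} and \cite{LU}.

\begin{lemma}\label{upper}
If $G$ is finitely generated with solvable word problem then $\mathscr M(G)\subseteq\mathscr R_1$. If $G$ is finitely presented then $\mathscr M(G)\subseteq\mathscr R_2$.
\end{lemma}

\begin{proof}
Let $A$ have size $n$ and take an integer $C>\|A\|^2$. By monotone convergence
$$ 2m_G(A)=n\log C-\sum_{j\geq1}\frac1j\,\tau\left((1-A^*A/C)^j\right). $$
The terms of the series are non-negative rationals that can be computed from the word problem of $G$.
The word problem of a finitely presented group can be decided from the halting problem.
\end{proof}

\section{The lamplighter groups}\label{secLamp}

We write $F\wr\Lambda=\left(\bigoplus_\Lambda F\right)\rtimes\Lambda$ and identify $F$ with the summand at the identity.
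Fix a finite non-abelian group $F$, and let $t$ generate $\mathbb Z$.
Grouping consecutive summands embeds $F^{2\ell}\wr\mathbb Z$ in $F\wr\mathbb Z$.
When constructing matrices we may therefore replace $F$ by a power, and assume that it has an irreducible unitary representation $\phi$ of degree $b^2$ with $b\geq10$ an integer.

We may also assume that the entries of $\phi$ lie in a number field $L$ on which complex conjugation commutes with every embedding.
Indeed, realize $\phi$ over a cyclotomic field, average the standard Hermitian form, and apply the Gram-Schmidt process. This only adjoins square roots of totally positive numbers.
All Galois conjugates of $\phi$ are then unitary.

Index the rows of $\phi$ by $\Sigma=\{0,\ldots,b-1\}^2$ and put
$$ e_{a'a}:=\frac{b^2}{|F|}\sum_{g\in F}\overline{\phi(g)_{a'a}}\;g\quad(a,a'\in\Sigma),\qquad e_{**}:=1-\sum_{a\in\Sigma}e_{aa}. $$
The $e_{a'a}$ are matrix units with $e_{a'a}^*=e_{aa'}$. We have
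$$ \tau(e_{aa})=\theta/b^2,\qquad \tau(e_{**})=1-\theta,\qquad \theta:=b^4/|F|. $$

\subsection{The matrix of a Turing machine}

The idea of encoding a Turing machine with a random tape in a group ring is due to Grabowski \cite{Grab}. We use the following version.
Let $\Lambda$ be a finitely generated group, let $z$ generate the group $\mathbb Z_2$ of order two, and set
$$ G=(F\wr\mathbb Z)\times(\mathbb Z_2\wr\Lambda). $$

A \textit{machine} has a finite set of states $Q$. Its configurations are the points of
$$ \Omega:=Q\times(\Sigma\cup\{*\})^{\mathbb Z}\times\{\pm1\}^{\Lambda}. $$
We give $\Omega$ the product measure $\mu$ in which each state has mass $1$, each symbol $a\in\Sigma\cup\{*\}$ has probability $\tau(e_{aa})$, and the signs are uniform.
For each state $q$, symbol $a$ and sign $\eta$ the machine has at most one \textit{instruction}
$$ I:\;(q,a,\eta)\longmapsto(q',a',\varepsilon,\lambda),\qquad \varepsilon=\pm1,\;\;\lambda\in\Lambda, $$
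where $a'=*$ if and only if $a=*$.
This instruction applies on the set $D_I$ of configurations $(q,x,y)$ with $x_0=a$ and $y(1)=\eta$.
It changes the state to $q'$, overwrites $x_0$ by $a'$, and then replaces $(x_i)$ by $(x_{i+\varepsilon})$ and $y(g)$ by $y(\lambda g)$.
We think of a head moving along the tape $x$, to the right if $\varepsilon=1$, and of a position in $\Lambda$ that is multiplied on the right by $\lambda$.
The instructions define a partial map $S$ on $\Omega$, which need not be injective. Where $S$ is undefined the machine \textit{halts}.

Identify the indicator of $\{x_i=a\}$ with $t^ie_{aa}t^{-i}$, the function $y(g)$ with $gzg^{-1}$, and the indicator of a state $q$ with the matrix unit $E_{qq}$.
This embeds $L^\infty(\Omega,\mu)$ in the $Q\times Q$ matrices over $\mathcal NG$, with $\tau(1_B)=\mu(B)$.
The \textit{matrix of the machine} is
$$ T:=\sum_I v_I,\qquad v_I:=E_{q'q}\;t^{-\varepsilon}e_{a'a}\;\lambda^{-1}\,\frac{1+\eta z}{2}. $$
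Checking on cylinder sets, we see that for measurable $B\subseteq\Omega$
\begin{equation}\label{cov}
 v_I^*v_I=1_{D_I},\qquad v_I1_Bv_I^*=1_{S(B\cap D_I)}.
\end{equation}
In particular $S$ preserves the measure of subsets of each $D_I$.

\subsection{The values of the determinants}

Our examples are all obtained from matrices $1-NT$ with $N$ an integer.

\begin{theorem}\label{main}
For every finite non-abelian group $F$ we have $\mathscr M(F\wr\mathbb Z)=\mathscr R_1^+$.
\end{theorem}

Over slightly larger groups a single element suffices.
The Houghton group $\mathcal H_2$ consists of the permutations of $\mathbb Z$ that agree with a translation outside a finite set.
It is a subgroup of the Houghton group $\mathcal H_3$, defined similarly with three rays, which is finitely presented \cite{KBrown}.
Both are finitely generated and amenable, with solvable word problem.

\begin{theorem}\label{principal}
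Let $G$ be $(S_3\wr\mathbb Z)^2$, $\mathcal H_2$ or $\mathcal H_3$. The set of finite entropies of principal algebraic actions of $G$ is $\mathscr R_1^+$.
\end{theorem}

When the word problem is allowed to be unsolvable we have:

\begin{theorem}\label{general}
\textup{(i)} Every real $h\geq0$ is the entropy of a principal algebraic action of some finitely generated solvable group.

\textup{(ii)} There is a finitely presented group $U$ such that every $h\in\mathscr R_2^+$ equals $m_U(f)$ for some $f\in\mathbb Z[U]$.
\end{theorem}

By Lemma~\ref{upper}, no other non-negative value occurs over any finitely presented group.

\section{Proof of Theorems~\ref{main},~\ref{principal} and~\ref{general}}\label{secProofs}

We need three lemmas. The first computes the determinant in terms of the set
$$ \Omega_\infty:=\bigcap_{n\geq0}S^n(\Omega). $$
It is related to Deninger's formulas for weighted shifts \cite{Den2}.
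A single halting configuration removes a whole orbit from the count, however long the orbit is. Tsitsiklis and Blondel \cite{TB} used a similar effect of zero products to show that no algorithm approximates Lyapunov exponents of arbitrary integer matrices.

\begin{lemma}\label{det}
Up to null sets, $S$ restricts to an invertible measure preserving transformation of $\Omega_\infty$. If its periodic points form a null set, then for $N>1$
$$ m_G(1-NT)=\mu(\Omega_\infty)\log N. $$
\end{lemma}

\begin{proof}
The sets $S^n(\Omega)$ decrease and $S$ is finite-to-one, so $S(\Omega_\infty)=\Omega_\infty$. Hence
$$ \mu(\Omega_\infty)\leq\sum_I\mu(S(\Omega_\infty\cap D_I))=\sum_I\mu(\Omega_\infty\cap D_I)\leq\mu(\Omega_\infty). $$
Equality holds throughout. Up to null sets, then, the sets $\Omega_\infty\cap D_I$ partition $\Omega_\infty$ and so do their images. This is the first claim.
With $P=1_{\Omega_\infty}$, it follows from \eqref{cov} that $V:=TP=PTP$ satisfies $V^*V=VV^*=P$.

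We use the Brown measure $\nu_T$; see \cite{LBrown} and \cite[\S2]{HS}. It is a measure of mass $\tau(1)$ on the spectrum of $T$, with
$$ \tau(\log|T-w|)=\int\log|\zeta-w|\,d\nu_T(\zeta)\quad\text{for all } w\in\mathbb C. $$
For a normal operator it is the spectral measure. If $P'$ is a projection with $TP'=P'TP'$, then $\nu_T$ is the sum of the Brown measures of the compressions of $T$ to $P'$ and to $1-P'$, each taken with the restricted trace.

Let $P_n=1_{S^n(\Omega)}$. By \eqref{cov} we have $TP_n=P_{n+1}TP_n$.
So $P_n$ is invariant and the compression to $1-P_n$ is nilpotent, which gives $\nu_T(\{0\})\geq\tau(1-P_n)$ for all $n$.
Also $\nu_T\geq\nu_V$, and $\nu_V$ has mass $\tau(P)$ and lives on the unit circle. Comparing masses,
$$ \nu_T=\tau(1-P)\,\delta_0+\nu_V. $$

Fix $n\geq1$. As $S^n$ has almost no fixed points, $\Omega_\infty$ is, up to a null set, a countable disjoint union of sets $B$ with $S^n(B)\cap B=\emptyset$.
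For these $1_BV^n1_B=0$, and so $\tau(V^n)=0$.
Thus $\nu_V$ is uniform on the circle and
\[ m_G(1-NT)=\int\log|1-N\zeta|\,d\nu_T(\zeta)=\tau(P)\log N. \qedhere \]
\end{proof}

The groups $\Lambda$ that we use are of a kind introduced by Hall \cite{Hall}. The matrices
$$ \begin{pmatrix}1&f_1&f_3\\0&\xi^k&f_2\\0&0&1\end{pmatrix},\qquad k\in\mathbb Z,\;\; f_1,f_2,f_3\in\mathbb Z[\xi,\xi^{-1}], $$
form a solvable group with solvable word problem, generated by $\mathrm{diag}(1,\xi,1)$, $1+E_{12}$ and $1+E_{23}$.
The elements $w_j=1+\xi^jE_{13}$ are central and independent.
For $J\subseteq\mathbb N$ let $\Lambda_J$ be the quotient by $\langle w_j:j\in J\rangle$.
This group is infinite, and $w_j=1$ in $\Lambda_J$ exactly when $j\in J$.

Define the positive rational number
$$ C_b:=\sum_{n\geq0}\left(1-\frac1b\right)\frac{2n^2+6n+6}{b^n}. $$

\begin{lemma}\label{machine}
Let $0\leq r\leq1$ and let $(q_j)$ be a computable sequence of rationals. Suppose that either
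\begin{enumerate}
\item[(a)] $r=\inf_jq_j$ and $\Lambda$ is trivial, or
\item[(b)] $r=\inf_{j\notin J}q_j$ and $\Lambda=\Lambda_J$.
\end{enumerate}
Then there is a machine with $\mu(\Omega_\infty)=C_b\,r$ whose periodic points form a null set.
In case \textup{(a)} its matrix has entries in $L[F\wr\mathbb Z]$.
\end{lemma}

\begin{proof}
A symbol in $\Sigma$ is a pair of digits $(u,c)$. The digits $u$ are never changed, and they spell out a random real number $\omega$.
The digits $c$ form a counter. The machine keeps adding $1$ to the counter, and uses the cells cleared by each carry as workspace to look for a proof that $\omega>r$.

\smallskip
\textit{The search.}
In case (b) let $s$ map the digits onto the three generators of $\Lambda$ and their inverses; in case (a) put $s=1$.
For independent uniform digits $u_0,u_1,\ldots$ and an independent uniform $y\in\{\pm1\}^\Lambda$, set
$$ \omega=\sum_{i\geq1}u_ib^{-i},\qquad g_i=s(u_0)\cdots s(u_{i-1}),\qquad \eta_i=y(g_i). $$
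We claim that some algorithm $\mathcal P$, reading the sequence $(u_i,\eta_i)_{i\geq1}$, almost surely accepts if $\omega>r$ and runs forever otherwise.

In case (a) it ignores the signs, and accepts on finding a partial sum of $\omega$ that exceeds some $q_j$.
In case (b) compute for each $j$ a string of digits $W_j$ whose product under $s$ is $w_j$.
Now $\mathcal P$ uses $q_j$ only after finding an $i$ such that $W_j$ occurs in $(u_i)$ starting at position $i$, and $\eta_i\neq\eta_{i+|W_j|}$.
This cannot happen if $j\in J$.
Suppose that $j\notin J$. Almost surely $(u_i)$ contains every finite string.
Since $\Lambda$ is infinite, there are strings with arbitrarily many occurrences of $W_j$ whose prefixes represent distinct elements of $\Lambda$.
So the $g_i$ at occurrences of $W_j$ take infinitely many values, and there are infinitely many disjoint pairs $\{g_i,g_iw_j\}$ among them.
Almost surely $y$ is non-constant on one of these pairs. This proves the claim.

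We realize $\mathcal P$ as an ordinary one-head Turing machine on cells $1,2,\ldots$, where cell $i$ holds the read-only data $(u_i,\eta_i)$ and one work bit, initially $0$.

\smallskip
\textit{The machine.}
Every state records the direction in which the head last moved.
On a cell marked $*$ the head continues in that direction, with the same state and $\lambda=1$. From now on we number only the other cells.
At a cell with first digit $u$ we take $\lambda=s(u)$ if the head passes through from left to right, $\lambda=s(u)^{-1}$ if it passes from right to left, and $\lambda=1$ if it turns back.

There is a base state $q_0$, with direction right. Let $B$ be the set of configurations with state $q_0$ and $x_0\neq*$.
Starting from $B$ at cell $0$, the position in $\Lambda$ is $g_i$ whenever the head enters cell $i\geq0$ from the left, and the sign it then reads is $\eta_i$.

Give ten of the digits $c$ second names: two markers $\vdash$ and $\dashv$, and eight triples of bits (work bit, head bit, clock bit).
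A \textit{round} starts in $B$ and has the following phases.
\begin{enumerate}
\item Store $c_0$ in the state and write $\vdash$. Move right, replacing each digit $c=b-1$ by $(0,0,0)$, or by $(0,1,0)$ in cell $1$, until a digit $c\neq b-1$ is met, say in cell $n+1$. Store this digit $c_{n+1}$, write $\dashv$, and store the initial state of $\mathcal P$.
\item Move left to $\vdash$.
\item Move right to $\dashv$, changing the first clock bit $0$ on the way to $1$. If there was such a bit go to (2), and otherwise go to (4).
\item Replace $\dashv$ by $c_{n+1}+1$. Move left to $\vdash$, writing $0$ in the cells in between, and replace $\vdash$ by $c_0$. Move one cell left, and return to the right in state $q_0$.
\end{enumerate}
During each phase (3) one step of $\mathcal P$ is carried out at the cell with head bit $1$.
The head bit is moved during that phase if $\mathcal P$ moves right, and during the next phase (2) if $\mathcal P$ moves left. If it would move onto a marker it is erased instead.
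This simulation needs no extra moves of the head.
The machine halts if $\mathcal P$ accepts. It also halts if, while travelling towards a marker in phases (2)--(4), it meets a digit that is neither that marker nor a triple.

The path of the head in a completed round depends only on $n$. Its number of moves between numbered cells is
\begin{equation}\label{moves}
 (n+1)+2(n+1)^2+(n+1)+2=2n^2+6n+6.
\end{equation}
The effect of the round is to add $1$ to the $b$-adic integer $\gamma=\sum_{i\geq1}c_ib^{i-1}$ and to change nothing else.
In case (a) the instructions do not depend on the sign, so $z$ cancels from $T$.

\smallskip
\textit{The measure of $\Omega_\infty$.}
We first check that almost every configuration in $\Omega$, whether or not it belongs to a genuine round, halts or reaches $B$.
We may assume that every symbol occurs infinitely often on both sides of the head, so that each phase ends.
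Phases (2) and (3) do not alter markers. After one of each, the head is confined between two markers, and every further return to (2) uses up a zero clock bit between them.
So the machine halts or reaches phase (4), and then halts or reaches $B$.

Let $B'$ be the part of $B$ on whose data $\mathcal P$ never accepts, and discard the null set where $\gamma$ is a rational integer.
On $B\setminus B'$ the machine halts, because the numbers $\gamma,\gamma+1,\ldots$ produce arbitrarily large $n$.
By Lemma~\ref{det} almost no point of $\Omega_\infty$ halts.
A point of $B'$ is reached after $k$ rounds from the point with $\gamma$ replaced by $\gamma-k$, for every $k$, so it lies in $\Omega_\infty$.
Hence $B\cap\Omega_\infty=B'$ up to a null set.

Almost every orbit in $\Omega_\infty$ therefore meets $B'$. It is not periodic, since the return map adds $1$ to $\gamma$.
By Kac's formula $\mu(\Omega_\infty)$ is the integral over $B'$ of the return time.
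Now $\mu(B)=\theta$, and conditionally on $B$ the data $(u_i,\eta_i)$, the counter $\gamma$, and the positions of the symbols $*$ are independent.
The event $B'$ has conditional probability $r$, since $\omega$ is uniform on $[0,1]$.
The value $n$ has probability $(1-1/b)b^{-n}$, and the mean distance between consecutive numbered cells is $1/\theta$. By \eqref{moves},
\[ \mu(\Omega_\infty)=\theta\cdot r\cdot C_b/\theta=C_b\,r. \qedhere \]
\end{proof}

It remains to make the coefficients integers.
Fix a positive integer $N_0$ such that $N_0e_{a'a}/2$ and $N_0e_{**}/2$ have coefficients in the ring of integers of $L$, and put $\kappa=[L:\mathbb Q]\,C_b$.
These constants do not depend on the machine.

\begin{lemma}\label{integral}
In the situation of Lemma~\ref{machine}, let $\Gamma=F\wr\mathbb Z$ in case \textup{(a)} and $\Gamma=(F\wr\mathbb Z)\times(\mathbb Z_2\wr\Lambda_J)$ in case \textup{(b)}.
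Let $N$ be a positive multiple of $6N_0$.
Then $\kappa r\log N\in\mathscr M(\Gamma)$. Moreover, this number equals $m_{S_3^k\times\Gamma}(f)$ for some $k$ and some $f\in\mathbb Z[S_3^k\times\Gamma]$.
\end{lemma}

\begin{proof}
Replace each coefficient of $T$ by the matrix of multiplication by it in an integral basis of $L$.
This gives a matrix $\widetilde T$ over $\mathbb Q[\Gamma]$ with $N_0\widetilde T$ integral.
A constant complex matrix conjugates $\widetilde T$ to the direct sum of the $T^\sigma$, over the embeddings $\sigma$ of $L$.
Each $T^\sigma$ is the matrix of the same machine, built from the unitary representation $\phi^\sigma$.
By Lemmas~\ref{det} and~\ref{machine},
\begin{equation}\label{value}
 m_\Gamma(1-N'\widetilde T)=\kappa r\log N'\qquad\text{for all } N'>1.
\end{equation}
Taking $N'=N$ proves the first claim.

Add zero rows and columns so that $\widetilde T$ has size $2^k$. This does not affect \eqref{value}.
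The group $S_3^k$ has an absolutely irreducible integral representation of degree $2^k$.
It identifies a direct factor of $\mathbb Q[S_3^k]$ with $M_{2^k}(\mathbb Q)$, and by Fourier inversion integer matrices correspond to elements of $6^{-k}\mathbb Z[S_3^k]$.
In this way $\widetilde T$ becomes an element $T'$ of $\mathbb Q[S_3^k\times\Gamma]$ with $6^kN_0T'$ integral. Put
$$ f:=1-N^{3^k}T'\in\mathbb Z[S_3^k\times\Gamma]. $$
On our direct factor the group trace is $2^k/6^k$ times the matrix trace, and a constant conjugation makes the identification respect adjoints. On the other factors $f$ is $1$. So \eqref{value} gives
\[ m_{S_3^k\times\Gamma}(f)=3^{-k}\,m_\Gamma\left(1-N^{3^k}\widetilde T\right)=\kappa r\log N. \qedhere \]
\end{proof}

In the next three proofs, given $h\geq0$, we choose a multiple $N$ of $6N_0$ with $\kappa\log N\geq h$ and set $r=h/(\kappa\log N)$.
If $h\in\mathscr R_i$ then $r\in\mathscr R_i$.

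\begin{proof}[Proof of Theorem~\ref{main}]
The group $F\wr\mathbb Z$ is amenable with solvable word problem, so $\mathscr M(F\wr\mathbb Z)\subseteq\mathscr R_1^+$ by \eqref{entropy} and Lemma~\ref{upper}.
Case (a) of Lemma~\ref{integral} achieves every $h\in\mathscr R_1^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{principal}]
The finite entropies lie in $\mathscr R_1^+$ for the same reason.
By case (a) of Lemma~\ref{integral} and \eqref{entropy}, it suffices to show that $G$ contains $S_3^k\times(S_3\wr\mathbb Z)$ for every $k$.
This is clear for $(S_3\wr\mathbb Z)^2$.
For $\mathcal H_2\leq\mathcal H_3$, let $S_3^k$ act on $k$ disjoint triples of integers, and divide the remaining integers, in order, into triples.
Let $S_3\wr\mathbb Z$ permute within these triples and shift each to the next. The shift is translation by $3$ outside a finite set, so it lies in $\mathcal H_2$.
\end{proof}

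\begin{proof}[Proof of Theorem~\ref{general}]
Consider the finitely generated solvable group
$$ G_J:=(S_3\wr\mathbb Z)^2\times(\mathbb Z_2\wr\Lambda_J). $$
If $r=\inf_{j\notin J}q_j$ with $(q_j)$ computable, then Lemma~\ref{integral} gives an $f\in\mathbb Z[G_J]$ with $m_{G_J}(f)=h$.
For (i) let $(q_j)$ list the rationals, take $J=\{j:q_j\leq r\}$, and apply \eqref{entropy}.

For (ii), the set of rationals $q>r$ can be enumerated from the halting problem.
By Post's theorem there is a computably enumerable set $J\subseteq\mathbb Q\times\mathbb N$ such that $q>r$ if and only if $(q,m)\notin J$ for some $m$.
Identify $\mathbb Q\times\mathbb N$ computably with $\mathbb N$ and let $q_j$ be the first coordinate of $j$. Then $r=\inf_{j\notin J}q_j$.
The group $\Lambda_J$ is recursively presented. So is $\mathbb Z_2\wr\Lambda_J$, which is obtained by adding $z$ and the relators $z^2$ and $[z,gzg^{-1}]$ for all words $g$, and hence so is $G_J$.
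By Higman \cite{Higman} there is a single finitely presented group $U$ that contains every finitely generated recursively presented group.
\end{proof}

\section{Closed manifolds}\label{secMan}

Let $M$ be a closed connected smooth manifold with fundamental group $\pi$, and let $\Delta_k$ be the combinatorial Laplacians of its universal cover for a smooth triangulation.
They are square matrices over $\mathbb Z[\pi]$.
One calls $M$ \textit{det-$L^2$-acyclic} if all $m_\pi(\Delta_k)$ are finite, that is, if the $L^2$-Betti numbers vanish and the torsion is defined.
The \textit{$L^2$-torsion} is then
\begin{equation}\label{torsion}
 \rho^{(2)}(M)=-\frac12\sum_k(-1)^k\,k\;m_\pi(\Delta_k).
\end{equation}
It vanishes in even dimensions.

We use two further properties from \cite[Chapter 3]{Lueck}.
A product with a circle is det-$L^2$-acyclic with torsion $0$.
In a short exact sequence of finite based free $\mathbb Z[\pi]$-complexes with compatible bases, if two complexes are det-$L^2$-acyclic then so is the third, and the torsion is additive.

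\begin{theorem}\label{manifolds}
The $L^2$-torsion of every closed det-$L^2$-acyclic manifold lies in
$$ \mathscr R_2-\mathscr R_2=\{\limsup a_j-\limsup a_j'\;:\;(a_j),(a_j')\text{ bounded computable rational sequences}\}. $$
For each odd $d\geq7$, every number in this set is the $L^2$-torsion of such a manifold of dimension $d$.
The values in dimension $d$ with fundamental group $\mathcal H_3\times\mathbb Z$ are exactly the elements of $\mathscr R_1-\mathscr R_1$.
\end{theorem}

\begin{proof}
The two restrictions follow from \eqref{torsion} and Lemma~\ref{upper}.

Conversely, let $(G,i)$ be $(U,2)$ or $(\mathcal H_3,1)$, and let $\rho\in\mathscr R_i-\mathscr R_i$.
Adding an integer to both terms, we can write $\rho=2h_2-2h_3$ with $h_2,h_3\in\mathscr R_i^+$.
Theorems~\ref{principal} and~\ref{general} give $f_2,f_3\in\mathbb Z[G]$ with $m_G(f_k)=h_k$.
Take a closed orientable $(d-1)$-manifold with fundamental group $G$, and let $M_1$ be its product with a circle.
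Then $\pi=G\times\mathbb Z$ and $\rho^{(2)}(M_1)=0$.

We change the torsion by the handle construction used to realize Whitehead torsion \cite[\S\S10--11]{Milnor}.
For $k=2$ and then $k=3$, attach a trivial $k$-handle to $M_{k-1}\times[0,1]$.
The upper boundary becomes $M_{k-1}\#(S^k\times S^{d-k})$.
Tubing together parallel copies of $S^k\times\{\mathrm{pt}\}$ along suitable arcs gives a framed embedded sphere that represents $f_k$ times the class of the handle.
Attach a $(k+1)$-handle along it. We obtain an orientable cobordism $W$ from $M_{k-1}$ to a closed manifold $M_k$.

Seen from $M_k$ the two handles have indices $d-k$ and $d+1-k$, which exceed $2$. So both ends of $W$ have the same fundamental group $\pi$ as $W$.
The complex of $(W,M_{k-1})$ has the single differential $f_k$, starting in degree $k+1$, and its torsion is $(-1)^kh_k$.
The complex of $(W,M_k)$ has the single differential $\pm f_k^*$, starting in degree $d+1-k$. As $d$ is odd, its torsion is $-(-1)^kh_k$.
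Applying additivity to both pairs, we find that $M_k$ is det-$L^2$-acyclic with
$$ \rho^{(2)}(M_k)=\rho^{(2)}(M_{k-1})+2(-1)^kh_k. $$
Therefore $\rho^{(2)}(M_3)=2h_2-2h_3=\rho$.
\end{proof}

All of our groups have torsion, so these manifolds are not aspherical. The method does not determine the values for aspherical manifolds, or the set $\mathscr M(F\wr\mathbb Z)$ for abelian $F$.

\end{document}
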